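\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Betting on Hindsight: An $O(\log\log T)$-Competitive Algorithm\\ for Joint Replenishment with Shared Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online Joint Replenishment Problem (JRP) over $T$ periods when each of $n$ items needs an arbitrary set of resources, and an order pays a setup cost for every resource it uses. This includes multi-level aggregation on trees of any depth, as well as supply networks that are not trees. Every request has its own monotone holding and backlog costs.

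We prove that this problem has a randomized $O(\min\{\log n,\log\log T\})$-competitive algorithm. The doubly logarithmic bound does not depend on the number of items, the depth of the network or the costs. For horizons polynomial in $n$, it improves exponentially on the $O(\log n)$ ratio of Azar and Touitou, which does not allow holding costs. Its dependence on $T$ matches the offline approximation of Bosman and Olver. We also prove that on every tree, holding and backlog costs raise the optimal randomized ratio by at most a constant factor over hard deadlines. This answers a question of Moseley, Niaparast and Ravi.

Our algorithms forecast when the offline optimum serves each request. The analysis charges services to bets on the optimum, and a minimax argument turns the resulting bound into a worst-case guarantee. We make no claim about running time.
\end{abstract}

\section{Introduction}

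In the JRP, a retailer saves setup costs by ordering items together, and pays for this by receiving some of them too early or too late.

\paragraph{Offline JRP.} The classical model has one joint setup cost and one setup cost per item~\cite{LRS}. Many supply chains share costs in more complicated ways. An item may need a supplier, a production line and several legs of transport, and share each with a different group of items. If the groups are nested, they form a tree. In general they overlap, and the ordering cost is a weighted coverage function, a basic case of the submodular JRP~\cite{CELS}.

\paragraph{Online JRP with holding and backlog.} Moseley, Niaparast and Ravi~\cite{MNR} introduced an online model in which a request becomes known at its arrival time and may be served before or after its due date, at a price. They obtained a $30$-competitive algorithm for the classical two-level tree, with holding and backlog rates common to all requests. They asked about request-dependent costs and about trees of arbitrary depth. The first question has been settled for two levels~\cite{AL,SSU}. We treat both at once, and we also drop the tree.

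\begin{problem}[Online JRP with Shared Resources]\label{prob}
We are given periods $1,\dots,T$, a set $V$ of $n$ items, and a finite set of resources. Resource $e$ has a cost $c_e\ge0$ and is needed by the items in $V_e\subseteq V$. A \emph{service} of a set $S$ of items costs
\[
f(S)=\sum_{e:\,V_e\cap S\neq\emptyset}c_e .
\]
An input is a finite sequence of \emph{requests} $\rho=(v_\rho,a_\rho,g_\rho)$. Here $v_\rho$ is an item, $a_\rho$ is the arrival period, and $g_\rho(t)\in[0,\infty]$ is the cost of serving $\rho$ in period $t\in[a_\rho,T]$. The function $g_\rho$ is zero at a \emph{due date} in $[a_\rho,T]$, nonincreasing up to it (holding), and nondecreasing after it (backlog).

A \emph{schedule} $z$ assigns a period $z_\rho\in[a_\rho,T]$ to each request. Its cost is
\[
\sum_e c_e\,\bigl|\{z_\rho: v_\rho\in V_e\}\bigr|+\sum_\rho g_\rho(z_\rho).
\]
We call the two sums the \emph{service cost} and the \emph{timing cost}. In each period, an online algorithm sees the new requests, including their functions $g_\rho$, and then decides which pending requests to serve.
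\end{problem}

An algorithm is $K$-competitive if, on every fixed input $I$, its expected cost is at most $K$ times the minimum cost $\OPT(I)$ of a schedule. In the \emph{tree case}, also called multi-level aggregation, the resources are the nodes of a rooted tree, and an item needs the nodes on its path to the root. In the \emph{deadline case}, $g_\rho$ is zero from arrival until a deadline and infinite afterwards. We assume $n,T\ge4$. Logarithms are in base $2$, and intervals are sets of consecutive integers.

\subsection{Solution Approaches and Our Contribution}

The standard algorithms for trees let each served node spend a budget on serving its descendants early~\cite{BFNT,ACKPZ}. The loss accumulates over the levels, and the approach depends on the tree. For deadlines there is also a simple rule that ignores the resources: serve each request in the period of its window that is divisible by the highest power of two. Each power of two costs at most $\OPT$, so the ratio is $O(\log T)$. We know of no better earlier bound in terms of $T$ alone, even for trees. Holding costs add a further difficulty, since they leave no obvious window in which to serve a request.

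Our first result removes this difficulty on trees.

\begin{theorem}\label{thm:tree}
Fix a tree with node costs. If the deadline case on this tree has a $\gamma$-competitive algorithm, then Problem~\ref{prob} on this tree has a $160\gamma$-competitive randomized algorithm.
\end{theorem}

The deadline case is $D$-competitive on trees of depth $D$~\cite[Theorem 1]{ACKPZ}. Theorem~\ref{thm:tree} therefore gives ratio $O(D)$ with arbitrary holding and backlog costs. It also shows that, on every tree, the deadline, backlog-only and holding-and-backlog models have the same optimal randomized ratio up to a constant factor.

Our main result applies to every system of resources.

\begin{theorem}\label{thm:main}
Problem~\ref{prob} has an $O(\min\{\log n,\log\log T\})$-competitive randomized algorithm.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(a)} If every request has finite cost only in the first $L\ge4$ periods starting from its arrival, the ratio is $O(\log\log L)$, whatever the horizon.

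\textup{(b)} Theorem~\ref{thm:main} also holds for service costs $f(S)=\sum_j\varphi_j\bigl(\sum_{v\in S}w_{jv}\bigr)$, where $w_{jv}\ge0$ and each $\varphi_j$ is concave and nondecreasing with $\varphi_j(0)=0$.
\end{corollary}

By the minimax theorem, it suffices to handle an arbitrary known distribution over inputs. An algorithm can then compute the posterior distribution of the offline optimum. Kesselheim, Molinaro, Patton and Singla~\cite{KMPS} developed this route to competitive algorithms under the name \emph{posterior matching}, with applications to fractional covering, load balancing and matching.

Our algorithm treats each request separately, in two phases. In the \emph{Waiting Phase}, the request waits until the optimum has probably served it, and then receives a hard deadline. In the \emph{Rounding Phase}, it is scheduled at an endpoint of a dyadic interval. The scale of this interval lies between the length of the window and the precision of the last forecast. We select it by binary search over the $\log T$ scales, as in van Emde Boas trees~\cite{vEB}. The main work is to show that each of the $O(\log\log T)$ depths of this search costs $O(\OPT)$, however the forecasts change.

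\begin{remark}
For a known distribution, the algorithm behind Theorem~\ref{thm:main} is explicit and deterministic. The worst-case algorithms come from an existence argument, so our theorems concern competitive ratios and not computational efficiency.
\end{remark}

\subsection{Related Work}

\paragraph{Offline Approximation Ratios.} Constant factors are known for the classical JRP~\cite{LRS} and for trees~\cite{BMV,CELS}. For monotone submodular service costs, Bosman and Olver~\cite{BO} obtained an $O(\log\log\min\{n,T\})$-approximation by iteratively rounding a fractional solution over dyadic intervals. Their method needs the whole input in advance.

\paragraph{Online Competitive Ratios.} Without holding costs, Bienkowski et al.~\cite{BBB} gave the first bounded ratio for trees of any fixed depth. Buchbinder et al.~\cite{BFNT} obtained $O(D)$ for deadlines, and Ahmadian et al.~\cite{ACKPZ} obtained $2D$ for backlog costs. The framework of Azar and Touitou~\cite{AT} gives a deterministic $O(\log n)$ ratio for all monotone subadditive service costs. This is nearly optimal for that class~\cite{Tou}, and it is the best earlier bound we know for coverage costs. With holding costs, constant ratios are known for two levels~\cite{MNR,AL,SSU}. The closest result for deeper trees is due to Azar and Iluz~\cite{AI}. They allow timing costs that rise and fall many times, and obtain ratio $O(D\log M\log(MDW))$ for $M$ requests and normalized window length $W$.

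\section{Warm Up: The Tree Case}\label{sec:tree}

This section introduces the Waiting Phase and proves Theorem~\ref{thm:tree}. Its lemmas hold for every system of resources. We start with the reduction to a known distribution, whose standard proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:minimax}
Suppose that for every finitely supported distribution over inputs, some online algorithm has expected cost at most $K\,\E[\OPT]$. Then there is a $K$-competitive randomized algorithm.
\end{lemma}

From now on, fix such a distribution and an optimal schedule $z$ for each input in its support. Let $\Pb_t$ denote probability conditioned on the arrivals in periods $1,\dots,t$, so that $\Pb_0$ is the prior. We identify a request by its position in the input. Once $\rho$ has arrived, $z_\rho$ is thus a random variable whose distribution under $\Pb_t$ the algorithm knows. Put $\delta=1/8$.

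\subsection{Algorithm}

If the optimum has probably served a request already, we can afford the holding cost of serving it now. If some forecast gave the optimum a fair chance of waiting until period $d$, we can afford the backlog cost of waiting until $d$. These two observations determine a window.

\begin{algorithm}[h]
\caption{Waiting Phase for a request $\rho$}\label{alg:wait}
\begin{itemize}
\item Wait until the first period $m_\rho\ge a_\rho$ with $\Pb_{m_\rho}(z_\rho\le m_\rho)\ge1/2$. We say that $\rho$ \emph{matures} in this period.
\item If $m_\rho=a_\rho$, call $\rho$ \emph{urgent} and set $d_\rho=a_\rho$. Otherwise, let $d_\rho$ be the largest period $d$ such that $\Pb_t(z_\rho\ge d)\ge\delta$ for some $t\in[a_\rho,m_\rho-1]$.
\item Release $\rho$ with the \emph{window} $W_\rho=[m_\rho,d_\rho]$.
\end{itemize}
\end{algorithm}

Every request matures by period $T$. For $t\in[a_\rho,m_\rho-1]$ we have $\Pb_t(z_\rho>t)>1/2$ and $\Pb_t(z_\rho>d_\rho)<\delta$. Hence
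\begin{equation}\label{eq:mass}
\Pb_t(t<z_\rho\le d_\rho)>3\delta\qquad\text{for all }t\in[a_\rho,m_\rho-1].
\end{equation}
In particular, every window is nonempty.

The windows form an online instance of the deadline case. For a tree, we pass this instance to the given $\gamma$-competitive algorithm.

\subsection{Analysis}

A \emph{bet} placed at time $t\in[0,T]$ is an event $B$, chosen using only the arrivals up to $t$, such that $\Pb_t(B)\ge\delta$. The bet is \emph{won} if $B$ occurs.

\begin{lemma}\label{lem:bet}
For any rule that places finitely many bets, $\E[\text{bets placed}]\le8\,\E[\text{bets won}]$.
\end{lemma}

\begin{proof}
Given the arrivals up to $t$, the bets placed at $t$ are fixed, and each is won with probability at least $1/8$. Take expectations and sum over $t$.
\end{proof}

We first show that any schedule that respects the windows has small timing cost.

\begin{lemma}\label{lem:timing}
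$\E\sum_\rho\max_{y\in W_\rho}g_\rho(y)\le8\,\E\sum_\rho g_\rho(z_\rho)$.
\end{lemma}

\begin{proof}
Fix $u\ge0$. For each request $\rho$, bet on $g_\rho(z_\rho)>u$ at the first time $t\ge a_\rho$, if any, at which this event has probability at least $\delta$.

Suppose that $g_\rho(y)>u$ for some $y\in W_\rho$. If $y$ is at most the due date, then $z_\rho\le m_\rho$ implies $g_\rho(z_\rho)>u$, and this has probability at least $1/2$ at time $m_\rho$. If $y$ is after the due date, then $\rho$ is not urgent, and $z_\rho\ge d_\rho$ implies $g_\rho(z_\rho)>u$. By the choice of $d_\rho$, this has probability at least $\delta$ at some time $t\ge a_\rho$. In both cases we bet on $\rho$. Lemma~\ref{lem:bet} gives
\[
\E\,\bigl|\{\rho:\max_{y\in W_\rho}g_\rho(y)>u\}\bigr|\le8\,\E\,\bigl|\{\rho:g_\rho(z_\rho)>u\}\bigr|.
\]
Integrating over $u$ proves the lemma.
\end{proof}

The service cost needs more care, because $z_\rho$ often lies before $W_\rho$. Nevertheless, the windows of any group of items can be hit with few periods.

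Fix $U\subseteq V$ and let $R=\{z_\rho:v_\rho\in U\}$. Starting from $\theta_0=0$, define
\begin{align*}
p_k&=\min\{t\in(\theta_k,T]:\ \Pb_t(R\text{ meets }(\theta_k,t])\ge\delta\},\\
q_k&=\min\{t\in(\theta_k,T]:\ \Pb_{\theta_k}(R\text{ meets }(\theta_k,t])\ge\delta\},\\
\theta_{k+1}&=\min\{p_k,q_k\}.
\end{align*}
Here $\min\emptyset=\infty$, and we stop when $\theta_{k+1}=\infty$. We call $\theta_{k+1}$ an \emph{alarm} if it is finite and equals $p_k$. We call each finite $q_k$ an \emph{anchor}. An alarm is recognized when it occurs, whereas the anchor $q_k$ is \emph{announced} in advance, at time $\theta_k$. Both are used only in the analysis.

\begin{lemma}\label{lem:anchor}
\textup{(a)} The expected number of alarms is at most $8\,\E|R|$, and the expected number of anchors is at most $72\,\E|R|$.

\textup{(b)} For every request $\rho$ with $v_\rho\in U$, either $m_\rho$ is an alarm, or $W_\rho$ contains an anchor announced by time $m_\rho-1$.
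\end{lemma}

\begin{proof}
(a) At each alarm $\theta_{k+1}$, bet that $R$ meets $(\theta_k,\theta_{k+1}]$. These intervals are disjoint, so at most $|R|$ bets are won. Lemma~\ref{lem:bet} gives the first bound.

For each anchor $q_k$, bet at time $\theta_k$ that $R$ meets $(\theta_k,q_k]$. Among the bets with $q_k=\theta_{k+1}$, at most $|R|$ are won. For each other bet, $\theta_{k+1}$ is an alarm. So at most $9\,\E|R|$ bets are won in expectation, which gives the second bound.

(b) Choose $k$ with $\theta_k<m_\rho\le\theta_{k+1}$, and suppose that $m_\rho$ is not an alarm. Then $m_\rho<p_k$, so
\[
\Pb_{m_\rho}(R\text{ meets }(\theta_k,m_\rho])<\delta .
\]
On the other hand, $z_\rho\in R$ and $\Pb_{m_\rho}(z_\rho\in[a_\rho,m_\rho])\ge1/2$. Therefore $a_\rho\le\theta_k$. We may now apply~\eqref{eq:mass} with $t=\theta_k$, which shows that $q_k\le d_\rho$. Since $q_k\ge\theta_{k+1}\ge m_\rho$, the anchor $q_k$ lies in $W_\rho$. It was announced at time $\theta_k\le m_\rho-1$.
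\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For each node $e$, let $X_e$ be the set of alarms and anchors for $U=V_e$. It meets the window of every request in the subtree of $e$. We make these sets nested by a standard top-down argument (see~\cite{BMV,BBB2} for the corresponding offline $2$-approximation).

At the root, put $H_e=X_e$. For a node $e$ with parent $e'$, let $H_e$ contain, for each $x\in X_e$, the last period of $H_{e'}$ at or before $x$ and the first at or after $x$, when they exist. By induction, a window in the subtree of $e$ contains a period of $H_{e'}$. It also contains some $x\in X_e$, so it contains one of the periods selected for $x$. Thus $H_e$ meets all these windows, $H_e\subseteq H_{e'}$, and $|H_e|\le2|X_e|$.

Serve each request located at node $e$ in a period of $H_e$ inside its window. This offline schedule has service cost at most $2\sum_ec_e|X_e|$. By Lemma~\ref{lem:anchor}, its expectation is at most $160$ times the expected service cost of $z$. The deadline algorithm loses a further factor $\gamma$, since the windows do not depend on its random choices. By Lemma~\ref{lem:timing}, the timing cost increases by a factor of at most $8\le160\gamma$. Lemma~\ref{lem:minimax} completes the proof.
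\end{proof}

\section{Online JRP with Arbitrary Resources}\label{sec:general}

When resources overlap, the sets $X_e$ cannot be nested. A window contains an alarm or an anchor for each resource that its request needs, but these periods may all differ. We must choose one period that is inexpensive for all of them.

\subsection{Algorithm}

A \emph{dyadic interval} of \emph{level} $s\ge0$ is a set $[k2^s+1,(k+1)2^s]$ with $k\ge0$ an integer. It may extend beyond $T$. The \emph{rank} of a level $s\ge1$, and of the intervals of that level, is the largest $r$ such that $2^r$ divides $s$.

For a request $\rho$ that is not urgent, call a dyadic interval $J$ \emph{heavy} if it meets $W_\rho$ and $\Pb_{m_\rho-1}(z_\rho\in J)\ge\delta$. This uses the last forecast made before $\rho$ matured.

\begin{algorithm}[h]
\caption{Online JRP with Shared Resources}\label{alg:main}
\begin{itemize}
\item \textbf{Waiting Phase.} Run Algorithm~\ref{alg:wait} for each request $\rho$. Serve urgent requests at once.
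\item \textbf{Rounding Phase.} When any other request $\rho$ matures, let $\lambda$ be the level of the smallest dyadic interval containing $W_\rho$, and let $\sigma$ be the smallest level of a heavy interval.
\begin{itemize}
\item If $\sigma=0$, schedule $\rho$ in a period $x$ such that $\{x\}$ is heavy.
\item Otherwise, let $s$ be the level of highest rank in $[\sigma,\lambda-1]$. Choose a heavy interval $J_\rho$ of level $s$, and schedule $\rho$ at an endpoint of $J_\rho$ that lies in $W_\rho$.
\end{itemize}
Break all ties in favor of the earliest option.
\end{itemize}
\end{algorithm}

The algorithm is well defined. By~\eqref{eq:mass},
\begin{equation}\label{eq:last}
\Pb_{m_\rho-1}(z_\rho\in W_\rho)>3\delta .
\end{equation}
So $\lambda=0$ implies $\sigma=0$. If $\lambda>0$, both halves of the smallest dyadic interval containing $W_\rho$ meet $W_\rho$, and one of them is heavy. Hence $\sigma<\lambda$. A dyadic interval that contains a heavy interval is heavy, so $J_\rho$ exists. Finally, $J_\rho$ meets $W_\rho$ but does not contain it, so its first or last period lies in $W_\rho$.

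\subsection{Notation}

Let $J$ be a dyadic interval of level $s\ge1$ and rank $r$. Its \emph{block} $A(J)$ is the dyadic interval of level $s+2^r$ containing $J$. The \emph{cells} of this block are its dyadic subintervals of level $s-2^r$. Thus $J$ is a union of cells. We always consider one rank at a time, and then the cells are determined by the block.

\begin{definition}
The interval $J$ is \emph{branching} for a set $Y$ of periods if $Y$ meets $J$ and $Y$ meets at least two cells of $A(J)$.
\end{definition}

An interval that is branching for $Y$ is also branching for every superset of $Y$.

\subsection{Challenges and a High-Level Description of the Analysis}

Two situations explain the choice of level. A resource may have windows of many lengths, all with forecasts concentrated on one period. Rounding each at the scale of its window could produce $\log T$ services. Another resource may have requests with similar long windows, which mature one at a time while the forecast sharpens and shifts. Rounding each at the scale of its forecast could also produce $\log T$ services. In both situations the ranges $[\sigma,\lambda-1]$ share a level, and ranges that share a level select at most one level of each rank.

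The general proof counts branching intervals. A set $Y$ has only $O(|Y|)$ of them in each rank. We show that $J_\rho$ has a constant chance of being branching for $z_\rho$ together with \emph{any} period of $W_\rho$. Each resource can therefore use its own anchor to justify the same choice $J_\rho$.

One obstacle remains. The chance just mentioned is measured at time $m_\rho-1$, and the news that makes $\rho$ mature may destroy it. We must place the bet before knowing whether the request will mature. Anchors allow this because they are announced in advance. Alarms are not, so we prepare for a possible alarm in every period, and show that this only doubles the bound on the number of bets.

\subsection{Branching Intervals}

\begin{lemma}\label{lem:sparse}
For every rank $r$ and finite set $Y$ of periods, at most $2|Y|$ intervals of rank $r$ are branching for $Y$.
\end{lemma}

\begin{proof}
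Put $w=2^{r+1}$. Blocks have levels $w,2w,3w,\dots$, and the cells of a block of level $\ell$ have level $\ell-w$. Let $N_\ell$ be the number of dyadic intervals of level $\ell$ that meet $Y$. For a block $A$ meeting $Y$, let $n_A$ be the number of its cells that meet $Y$. Then
\[
\sum_A(n_A-1)=\sum_{j\ge1}\bigl(N_{(j-1)w}-N_{jw}\bigr)\le N_0=|Y| .
\]
The intervals of rank $r$ with block $A$ are disjoint unions of its cells. None is branching if $n_A=1$, and otherwise at most $n_A\le2(n_A-1)$ are.
\end{proof}

\begin{lemma}\label{lem:likely}
If a request $\rho$ chooses an interval $J_\rho$, then for every $x\in W_\rho$,
\[
\Pb_{m_\rho-1}\bigl(J_\rho\text{ is branching for }\{x,z_\rho\}\bigr)\ge\delta .
\]
Here $J_\rho$ and $x$ are held fixed, and only $z_\rho$ is random.
\end{lemma}

\begin{proof}
Let $J_\rho$ have level $s$ and rank $r$. The numbers $s\pm2^r$ are divisible by $2^{r+1}$, so neither lies in $[\sigma,\lambda-1]$. Since $s+2^r\ge\lambda$ and $A(J_\rho)$ meets $W_\rho$, the block contains all of $W_\rho$. Since $s-2^r<\sigma$, no cell of the block is heavy.

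Suppose $x\notin J_\rho$. Then $J_\rho$ is branching whenever $z_\rho\in J_\rho$, and this has probability at least $\delta$ because $J_\rho$ is heavy.

Suppose $x\in J_\rho$, and let $C$ be the cell containing $x$. Then $J_\rho$ is branching whenever $z_\rho\in W_\rho\setminus C$. The cell $C$ meets $W_\rho$ and is not heavy, so it has probability less than $\delta$. By~\eqref{eq:last}, the set $W_\rho\setminus C$ has probability more than $2\delta$.
\end{proof}

\subsection{Counting the Services of One Resource}

Fix a resource $e$. Define $R$, the alarms and the anchors as in Section~\ref{sec:tree}, with $U=V_e$.

\begin{lemma}\label{lem:rank}
For every rank $r$, the expected number of distinct intervals of rank $r$ chosen by requests for items in $V_e$ is at most $2592\,\E|R|$.
\end{lemma}

\begin{proof}
All intervals $J$ in this proof have rank $r$. Say that a period $x$ \emph{supports} $J$ at time $t$ if
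\[
\Pb_t\bigl(J\text{ is branching for }R\cup\{x\}\bigr)\ge\delta .
\]
We place at most one bet on each interval, and call an interval \emph{open} until we have bet on it. We also maintain a set $X$ of periods, initially empty. At each time $t=0,\dots,T-1$, do the following.
\begin{enumerate}
\item If an anchor is announced at time $t$, add it to $X$.
\item If period $t+1$ supports more than $32$ open intervals, add $t+1$ to $X$.
\item For each open interval $J$ supported by some $x\in X$, take one such $x$ and bet that $J$ is branching for $R\cup\{x\}$.
\end{enumerate}
These steps use only the arrivals up to $t$. After them, no period of $X$ supports an open interval at time $t$, and period $t+1$ supports at most $32$.

Let $b$ be the total number of bets and $Q$ the number of anchors. Every interval that receives a bet is branching for $[1,T]$, so $b\le2T$ is finite. Each addition in step 2 is followed by more than $32$ bets at the same time. Hence the final set $X$ has at most $Q+b/32$ periods.

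If the bet on $J$ is won, then $J$ is branching for $R\cup X$. Lemmas~\ref{lem:bet} and~\ref{lem:sparse} give
\[
\E b\le8\cdot2\,\E\bigl[\,|R|+Q+b/32\,\bigr]=16\,\E\bigl[\,|R|+Q\,\bigr]+\tfrac12\,\E b .
\]
By Lemma~\ref{lem:anchor}(a), it follows that $\E b\le32\cdot73\,\E|R|=2336\,\E|R|$.

Now let $\rho$ be a request for an item in $V_e$ that chooses an interval of rank $r$. Since $z_\rho\in R$, Lemma~\ref{lem:likely} shows that every period of $W_\rho$ supports $J_\rho$ at time $m_\rho-1$. Lemma~\ref{lem:anchor}(b) leaves two cases.
\begin{itemize}
\item The window contains an anchor announced by time $m_\rho-1$. Then $J_\rho$ has received a bet by the end of that time step.
\item The period $m_\rho$ is an alarm. Then either $J_\rho$ has received a bet by the end of time step $m_\rho-1$, or it is among the at most $32$ open intervals that $m_\rho$ supports at that point.
\end{itemize}
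The number of distinct chosen intervals is therefore at most $b$ plus $32$ times the number of alarms. Its expectation is at most $(2336+32\cdot8)\,\E|R|=2592\,\E|R|$.
\end{proof}

\begin{lemma}\label{lem:resource}
The expected number of periods in which Algorithm~\ref{alg:main} uses resource $e$ is at most $K\,\E|R|$, where $K=8+5184\,(1+\log\log T)$.
\end{lemma}

\begin{proof}
A request for an item in $V_e$ that is urgent or has $\sigma=0$ is served in a period $x$ with $\Pb_t(x\in R)\ge\delta$ for some $t$. For each period $x$, bet on $x\in R$ at the first such time, if there is one. At most $|R|$ bets are won, so these requests use at most $8\,\E|R|$ periods in expectation.

Every other request is served at one of the two endpoints of an interval of level $s\le\lambda-1<\log T$. At most $1+\log\log T$ ranks occur among these levels. Apply Lemma~\ref{lem:rank} to each.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

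\begin{proof}
Multiply the bound of Lemma~\ref{lem:resource} by $c_e$ and sum over the resources. The expected service cost of Algorithm~\ref{alg:main} is at most $K$ times that of $z$. Every request is served in its window, so by Lemma~\ref{lem:timing} the expected timing cost is at most $8\le K$ times that of $z$. The total is at most $K\,\E[\OPT]$, and Lemma~\ref{lem:minimax} gives an $O(\log\log T)$-competitive algorithm.

If $\log n<\log\log T$, we instead serve the same windows by the rule in Lemma~\ref{lem:logn} of the appendix. The same two lemmas then give ratio $O(\log n)$.
\end{proof}

\section{Conclusion}

Online replenishment has a doubly logarithmic competitive ratio in the horizon, for any system of shared resources and any monotone holding and backlog costs. On trees, these costs are no harder than deadlines, up to a constant factor.

We have not settled whether a constant ratio is possible, and we prove no lower bound. By Theorem~\ref{thm:tree}, the randomized question for trees need only be answered for deadlines. It would also be valuable to make the algorithms efficient or deterministic. Finally, our anchors are defined one resource at a time, so an extension to all monotone submodular costs needs a further idea.

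\appendix
\section{Omitted Proofs}\label{app}

\subsection{From Distributions to the Worst Case}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
Let $\mathcal F$ be a finite set of inputs. There are finitely many deterministic online algorithms on $\mathcal F$ that have finite cost on every input. Serving each request at its due date is one of them. Consider the zero-sum game in which one player picks such an algorithm, the other picks $I\in\mathcal F$, and the first pays its cost on $I$ minus $K\,\OPT(I)$.

By hypothesis, against every distribution with full support on $\mathcal F$, some algorithm has nonpositive expected payment. By continuity, this holds for all distributions on $\mathcal F$. The minimax theorem gives a randomized algorithm that is $K$-competitive on $\mathcal F$.

To pass to all inputs, describe an algorithm by a distribution $\pi_I$ over the finitely many finite-cost schedules of each input $I$. Impose two kinds of constraints:
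\begin{itemize}
\item The expected cost under $\pi_I$ is at most $K\,\OPT(I)$.
\item If $I$ and $I'$ have the same arrivals up to period $t$, then $\pi_I$ and $\pi_{I'}$ induce the same distribution of decisions up to $t$.
\end{itemize}
The families $(\pi_I)$ form a product of simplices, which is compact by Tychonoff's theorem. Each constraint is closed and involves at most two inputs. Any finite set of constraints can be satisfied by the preceding paragraph, so some family satisfies all of them.

The online algorithm samples the decisions of each period from this family, conditioned on its earlier decisions. By the second kind of constraint, this needs only the arrivals seen so far.
\end{proof}

\subsection{Very Long Horizons}

The next rule uses geometrically increasing budgets, following the idea of Azar and Touitou~\cite{AT}.

\begin{lemma}\label{lem:logn}
The windows of Algorithm~\ref{alg:wait} can be served online with expected service cost $O(\log n)$ times the expected service cost of $z$.
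\end{lemma}

\begin{proof}
Items with $f(\{v\})=0$ are served for free. Divide the others into classes $V^k=\{v:(2n)^k\le f(\{v\})<(2n)^{k+1}\}$, for $k\in\mathbb Z$. For every set $S$ of items,
\begin{equation}\label{eq:classes}
\sum_kf(S\cap V^k)\le3f(S).
\end{equation}
Indeed, let $h$ be the highest class that meets $S$. Classes $h$ and $h-1$ contribute at most $f(S)$ each, and the others contribute at most $n(2n)^{h-1}\le f(S)$ in total.

Treat each class separately, scaled so that its item costs lie in $[1,2n)$. For an interval $I$, let $F(I)$ be the cost of one service containing the items of all requests of this class whose windows lie in $I$. Let $L=\lceil\log(2n^2)\rceil$, so that $F(I)<2^L$ always.

For each $\ell=0,\dots,L$, divide time into consecutive \emph{$\ell$-stages}. The stage that starts at $u$ \emph{closes} at the first $t$ with $F([u,t])\ge2^\ell$, which can be recognized in period $t$. The last stage need not close, and there is only one $L$-stage. When an $\ell$-stage $I$ closes in period $t$, serve
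\begin{enumerate}
\item all pending requests whose windows lie in $I$, and
\item among the pending requests that matured in the $(\ell+1)$-stage containing $t$, the longest prefix in order of $d_\rho$ that has service cost at most $2^{\ell+1}$.
\end{enumerate}

To check feasibility, take a request with window $[m,d]$. Let $\ell$ be smallest such that the window lies in one $\ell$-stage, and let this stage start at $u$. If it closes at $d$, step 1 serves the request at the latest then. This always happens when $\ell=0$. Otherwise $\ell\ge1$ and $F([u,d])<2^\ell$. By minimality, some $(\ell-1)$-stage closes at a time $t\in[m,d-1]$. The pending requests that matured in $[u,t]$ and have $d_\rho\le d$ cost at most $F([u,d])$, so step 2 serves all of them.

Closing a stage $I$ costs at most $3F(I)$. For a fixed $\ell$ the stages are disjoint, so $\sum_IF(I)\le\sum_ec_e\tau_e$, where $\tau_e$ is the fewest periods that meet all windows of items in $V_e\cap V^k$. Lemma~\ref{lem:anchor}, with $U=V_e\cap V^k$, gives
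\[
\E\tau_e\le80\,\E\bigl|\{z_\rho:v_\rho\in V_e\cap V^k\}\bigr| .
\]
Undo the scaling, sum over $\ell<L$ and over the classes, and apply~\eqref{eq:classes} to each service of $z$. The resulting factor is at most $3\cdot L\cdot80\cdot3=O(\log n)$.
\end{proof}

\subsection{Extensions}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Group the requests by arrival into consecutive intervals of $L$ periods, and run a separate algorithm for each group. Each group has a horizon of at most $2L$ periods. A period can be used by at most two groups, so their optimal costs sum to at most $2\,\OPT$. Apply Theorem~\ref{thm:main} to each group.

(b) Fix $j$ and write $w(S)=\sum_{v\in S}w_{jv}$. On the finitely many values of $w(S)$, the function $\varphi_j$ agrees with a nonnegative combination of functions $x\mapsto\min\{1,x/\beta\}$ with $\beta>0$. This follows by interpolating linearly and extending by a constant beyond the largest value. For $u\ge0$,
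\[
\tfrac12\min\{1,u\}\le1-\exp(-u)\le\min\{1,u\}.
\]
Moreover, $1-\exp(-w(S)/\beta)$ is the probability that $S$ meets a random set containing each item $v$ independently with probability $1-\exp(-w_{jv}/\beta)$. It is therefore a service cost of the form in Problem~\ref{prob}, with one resource for each subset of $V$. Hence $f$ is within a factor $2$ of such a cost. The ratio in Theorem~\ref{thm:main} does not depend on the number of resources, so the claim follows.
\end{proof}

\end{document}
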